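\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\BX}{\mathbf X}
\newcommand{\XX}{\mathbb X}
\newcommand{\eps}{\varepsilon}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cn}[2]{\|#1\|_{2|#2}}
\newcommand{\vn}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title[Rough BSDEs via conditional moments]{Rough backward stochastic differential equations\\ via two conditional moments}
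\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Friz, Song, Zhang and Zhang recently proved that a scalar backward stochastic differential equation (BSDE) driven by Brownian motion and a level-$2$ rough path of finite $p$-variation is well posed among rough semimartingales, provided the rough coefficient lies in $C^\gamma_b$ with $\gamma>p$. We give a short proof of this theorem and of the accompanying stability estimate, with the same uniqueness class and the same norms.

The proof follows only the conditional mean and the conditional second moment of the remainder, and measures both against the quadratic variation of the unknown martingale. One sewing estimate then yields the \emph{a priori} bound, uniqueness and stability. No estimate for martingale transforms, rough It\^o formula, rough comparison theorem or result on rough differential equations is needed.
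\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $2<p<3$, a $p$-rough path $\BX=(X,\XX)$, not necessarily geometric, and a Brownian motion $W$. This note concerns the scalar rough BSDE
\begin{equation}\label{e:BSDE}
Y_t=\xi+\int_t^T f(r,Y_r,Z_r)\,dr+\int_t^T H(Y_r)\,d\BX_r-\int_t^T Z_r\,dW_r,\qquad t\in[0,T].
\end{equation}
Diehl and Friz \cite{DF} were the first to study it. For geometric $\BX$ and $H\in C_b^{\gamma+2}$, $\gamma>p$, they used a flow transformation to show that the solutions for smooth drivers converge. Diehl and Zhang \cite{DZ} solved the integral equation itself in the Young regime, and Liang and Tang \cite{LT} did so for linear rough drifts.

The nonlinear rough case was settled by Friz, Song, Zhang and Zhang \cite{FSZZ}. Their main result \cite[Theorem~4.17]{FSZZ} gives a unique solution among rough semimartingales \cite{FZK} with a finite BMO-type seminorm, assuming only $H\in C^\gamma_b$ for some $\gamma>p$. To our knowledge theirs is the only earlier proof. It iterates a solution map in conditional $p$-variation norms, which requires a conditional form of the martingale transform estimate of \cite{FZK}. The passage from local to global solutions uses a rough It\^o formula, a comparison theorem based on a John--Nirenberg inequality for VMO processes, and a bound for rough differential equations with unbounded drift.

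Our aim is to prove the same theorem (Theorem~\ref{thm:main}), together with the stability estimate \cite[Theorem~4.18]{FSZZ} (Theorem~\ref{thm:stab}), without these tools. From the literature we take only existence and comparison for Lipschitz BSDEs, L\'epingle's inequality, and the continuity in time of $p$-variation.

Let us explain the main estimate. The martingale $M=\int Z\,dW$ has no known regularity in time, and for this reason stochastic sewing is avoided in \cite{FSZZ}. However, $M$ can serve as its own modulus of continuity. If $w$ is an additive control of $\BX$, then
\[
\mu_{s,t}=w_{s,t}+\E_s\int_s^t|Z_r|^2\,dr
\]
is additive in conditional mean. We ask of the remainder $R_{s,t}=\delta Y_{s,t}+H(Y_s)X_{s,t}$ only that
\begin{equation}\label{e:idea}
|\E_sR_{s,t}|\lesssim\mu_{s,t}^{\beta},\qquad \E_s|R_{s,t}|^2\lesssim\mu_{s,t},
\end{equation}
for some $\beta>1-1/p$. Taylor's formula preserves these two bounds under composition with $C^{\gamma-1}_b$ functions, and no higher moment appears. Every error term in a Riemann sum carries an increment of the deterministic driver, so the errors decay geometrically along the dyadic partitions of $w$. The resulting estimate is applied both to a solution and to the rescaled difference of two solutions. Pathwise regularity is deduced afterwards.

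Several ingredients have well-known sources. Approximating the driver goes back to \cite{DF}, and bounding $Y$ by deterministic barriers is used in \cite{DZ,FSZZ}. The induction on the length of the interval in Lemma~\ref{lem:local} is Davie's \cite{Davie}. Splitting Riemann sums into a drift and a martingale is L\^e's stochastic sewing \cite{Le20}; a version with random controls is due to Athreya, Butkovsky, L\^e and Mytnik \cite[Theorem~4.7]{ABLM}. Bounding the conditional mean of a remainder separately from its size is the idea behind the stochastic controlled rough paths of Friz, Hocquet and L\^e \cite{FHL}. Dyadic bounds for variation norms are classical \cite{LQ}, and Dause, Friz and Pieper \cite{DFP} pass from moment bounds to rough semimartingales for forward equations. The self-improvement of conditional variation norms is a key observation of \cite{FSZZ}; see also \cite{Le22}. What we add is the class \eqref{e:idea} with its solution-dependent modulus, and the short argument that it permits. We do not revisit the strict comparison theorem, the conditional multidimensional theorem or the doubly stochastic equations of \cite{FSZZ}.

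\smallskip
{\em Organization of Paper.} Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:analysis} proves two estimates that do not refer to the equation. Section~\ref{sec:BSDE} applies them to \eqref{e:BSDE}. Appendix~\ref{app:aux} contains two elementary lemmas.

\smallskip
{\em Mathematical Roadmap.} Proposition~\ref{prop:sew} bounds the error of a one-step Riemann sum, given \eqref{e:idea} on intervals half as long. Doubling the length of the interval gives bounds for Lipschitz drivers that are uniform in the rough path norm (Proposition~\ref{prop:apriori}). Halving the size of a difference gives a Lipschitz estimate (Proposition~\ref{prop:diff}), and with it existence and uniqueness. Proposition~\ref{prop:var} converts the conditional bounds into the variation norms of \cite{FSZZ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Assumptions}

\begin{itemize}[leftmargin=1.2em]
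\item {\it Probability:} $(\F_t)_{t\le T}$ is the augmented filtration of a $d$-dimensional Brownian motion $W$. We put $\E_s=\E[\,\cdot\,|\F_s]$ and $\cn{\zeta}{s}=(\E_s|\zeta|^2)^{1/2}$. For processes, $\|Y\|_\infty=\sup_t\|Y_t\|_\infty$, and for martingales, $\|M\|_{\BMO}^2=\sup_s\|\E_s[\langle M\rangle_T-\langle M\rangle_s]\|_\infty$. Inequalities between random variables hold a.s.

\item {\it Increments:} $\delta Y_{s,t}=Y_t-Y_s$ and $\delta V_{s,u,t}=V_{s,t}-V_{s,u}-V_{u,t}$. We write $V_J=V_{u,v}$ for $J=[u,v]$, and $X_{s,t}$ for $\delta X_{s,t}$. A two-parameter process $V$ is adapted if $V_{s,t}$ is $\F_t$-measurable.

\item {\it Variation:} $\|V\|_{r;[s,t]}=\sup_\pi(\sum_{J\in\pi}|V_J|^r)^{1/r}$, the supremum being over partitions of $[s,t]$, and
\[
\vn{V}_{r,k}=\sup_{s\le t}\big\|\big(\E_s\|V\|^k_{r;[s,t]}\big)^{1/k}\big\|_\infty .
\]

\item {\it Rough paths:} A $p$-rough path over $\R^d$ is a continuous pair $\BX=(X,\XX)$ with $\delta\XX_{s,u,t}=X_{s,u}\otimes X_{u,t}$ (Chen's relation) and $|\BX|_p:=\|\delta X\|_{p;[0,T]}+\|\XX\|_{p/2;[0,T]}<\infty$. The variation norms over $[0,t]$ of a rough path, or of the difference of two rough paths, are continuous in $t$; see \cite[Chapters~5 and~8]{FV} and \cite[Chapter~3]{LQ}.
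\end{itemize}

The following assumptions are in force throughout.

\smallskip
\noindent{\bf Assumption $(\mathbf A_{\mathbf{par}})$.} $2<p<3$, $\gamma>p$, $p\le q\le q'$ and $\frac1p+\frac1q+\frac1{q'}>1$.

\smallskip
\noindent{\bf Assumption $(\mathbf A_{\mathbf{data}})$.} $\xi\in L^\infty(\F_T)$, $H\in C^\gamma_b(\R,\R^d)$, and $\BX$ is a $p$-rough path. The function $f$ is progressively measurable, $C_f$-Lipschitz in $(y,z)$, and $|f(t,0,0)|\le C_f$.

\smallskip
These are implied by the hypotheses of \cite[Theorem~4.17]{FSZZ}, where in addition $f$ is deterministic and $\gamma-1\ge(q+q')/q'$. Lowering $\gamma$ only strengthens our statements, so we assume $\gamma<3$. Put $\rho=qq'/(q+q')\in[p/2,2)$ and fix $\beta<1/\rho$ such that
\begin{equation}\label{e:beta}
1-\frac1p<\beta<\frac{\gamma-1}{p}.
\end{equation}
Then $1/2<\beta<2/p$. We set $\theta=\beta+1/p-1>0$ and $\kappa=1/(2p)$.

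The letter $K\ge1$ denotes a bound appearing in a hypothesis. The letter $C$ denotes a constant that depends only on $K,p,\gamma,\beta$ and the dimensions, and may change from line to line. A statement proved for all $K$ can be applied with $C$ in place of $K$.

We use two classical results.
\begin{itemize}[leftmargin=2.6em]
\item[(C1)] \cite{PP}, \cite[Theorems~2.1 and~2.2]{EPQ}. Let $\xi\in L^2$, and let $g$ be progressively measurable and uniformly Lipschitz in $(y,z)$, with $g(\cdot,0,0)$ bounded. Then the BSDE with data $(\xi,g)$ has a unique solution with $\E[\sup_t|Y_t|^2+\int_0^T|Z_r|^2dr]<\infty$. If $\xi\le\bar\xi$ and $g\le\bar g$, then $Y\le\bar Y$.
\item[(C2)] \cite[Theorem~14.12]{FV}. A continuous martingale $N$ satisfies $\E_s\|\delta N\|_{p;[s,t]}\le C\,\E_s\big[(\delta\langle N\rangle_{s,t})^{1/2}\big]$. This conditional form follows by applying the usual inequality to $\mathbf 1_B(N-N_s)$ with $B\in\F_s$.
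\end{itemize}

\subsection{Solutions and Their Remainders}

We first recall the notions used in \cite{FSZZ}. A continuous adapted pair $(Y,Y')$ is a \emph{rough semimartingale of $(p,p')$-variation} if there is a continuous local martingale $M^Y$, starting at $0$, such that a.s.\ $Y-M^Y$ has finite $p$-variation, $Y'$ has finite $p'$-variation, and
\[
P^Y_{s,t}:=\delta Y_{s,t}-Y'_sX_{s,t}-\delta M^Y_{s,t}
\]
has finite $\frac{pp'}{p+p'}$-variation. The seminorm of \cite[Section~3.3]{FSZZ} is
\[
\N_{q,q';k}(Y,Y')=\|Y'\|_\infty+\vn{\delta Y'}_{q',k}+\vn{P^Y}_{qq'/(q+q'),k}+\|M^Y\|_{\BMO}.
\]
The distance $\N_{q,q';k}(Y,Y';\bar Y,\bar Y')$ is the same expression evaluated at $Y'-\bar Y'$, $P^Y-P^{\bar Y}$ and $M^Y-M^{\bar Y}$. Clearly $\N_{q,q';k}\le\N_{p,p;k}$.

Let $Y$ be continuous and adapted, and $Z$ progressively measurable with $\int_0^T|Z_r|^2dr<\infty$ a.s. Put $F_r=f(r,Y_r,Z_r)$, $M=\int_0^\cdot Z\,dW$, $G=H\otimes DH\in C^{\gamma-1}_b$, and
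\begin{equation}\label{e:Xi}
A_{s,t}=H(Y_s)X_{s,t}-G(Y_s)\XX_{s,t},\qquad
\Xi_{s,t}=-\delta Y_{s,t}-\int_s^tF_r\,dr+\delta M_{s,t}-A_{s,t}.
\end{equation}
The rough integral in \eqref{e:BSDE} is by definition the limit in probability of the sums $\sum_{J\in\pi}A_J$ as the mesh $|\pi|$ tends to $0$. Hence $(Y,Z)$ \emph{satisfies} \eqref{e:BSDE} exactly when $Y_T=\xi$ and, on every interval,
\begin{equation}\label{e:null}
\sum_{J\in\pi}\Xi_J\to0\quad\text{in probability as }|\pi|\to0.
\end{equation}

\begin{definition}[{\cite[Definition~4.1]{FSZZ}}]
A \emph{solution} is a pair $(Y,Z)$ satisfying \eqref{e:BSDE} such that $(Y,-H(Y))$ is a rough semimartingale of $(p,p')$-variation for some $p'\ge p$ with $2/p+1/p'>1$.
\end{definition}

By \eqref{e:Xi} and Chen's relation, whatever the form of $F$,
\begin{align}
R_{s,t}&:=\delta Y_{s,t}+H(Y_s)X_{s,t}=G(Y_s)\XX_{s,t}-\Xi_{s,t}-\int_s^tF_r\,dr+\delta M_{s,t},\label{e:R}\\
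\delta\Xi_{s,u,t}&=R^H_{s,u}X_{u,t}-\delta G(Y)_{s,u}\XX_{u,t},\label{e:dXi}
\end{align}
where $R^H_{s,u}=\delta H(Y)_{s,u}+DH(Y_s)\,(H(Y_s)X_{s,u})$.

\subsection{Clocks and Gauges}

A \emph{clock} is the increment $w_{s,t}=w_t-w_s$ of a deterministic continuous function, with $w_{s,t}\ge t-s$. The \emph{$n$-th dyadic partition} $\pi_n$ of an interval divides it into $2^n$ pieces of equal $w$-length. The data are \emph{$K$-bounded} for $w$ if
\begin{gather}
\|H\|_{C^\gamma_b}\le K,\qquad |X_{s,t}|\le Kw_{s,t}^{1/p},\qquad|\XX_{s,t}|\le Kw_{s,t}^{2/p},\label{e:K1}\\
\|\xi\|_\infty\le K,\qquad C_f\le K,\qquad w_{0,T}\le K.\notag
\end{gather}
This holds, for some $K$, with the clock $w^{\BX}_t=t+\|\delta X\|^p_{p;[0,t]}+\|\XX\|^{p/2}_{p/2;[0,t]}$.

\begin{definition}
A \emph{gauge} for $w$ is a family of $\F_s$-measurable random variables $\mu_{s,t}\ge w_{s,t}$ with $\mu_{s,u}+\E_s\mu_{u,t}\le\mu_{s,t}$ for $s\le u\le t$. We write $[V]_\mu\le c$ \emph{at} $[s,t]$ if
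\[
|\E_sV_{s,t}|\le c\,\mu_{s,t}^\beta\qquad\text{and}\qquad\cn{V_{s,t}}{s}\le c\,\mu_{s,t}^{1/2}.
\]
When no interval is named, the bound is meant at every interval.
\end{definition}

If $\lambda\ge0$ is pathwise superadditive, then $w_{s,t}+\E_s\lambda_{s,t}$ is a gauge. Sums of clocks are clocks and sums of gauges are gauges. Enlarging the gauge preserves the bound $[V]_\mu\le c$. For a partition $\pi$ of $[s,t]$ into at most $2^n$ intervals, the tower property and H\"older's inequality give
\begin{equation}\label{e:sum}
\E_s\sum_{J\in\pi}\mu_J\le\mu_{s,t},\qquad\E_s\sum_{J\in\pi}\mu_J^\beta\le2^{n(1-\beta)}\mu_{s,t}^\beta .
\end{equation}

\begin{remark}\label{rem:triv}
Suppose $\mu_{s,t}\le K$. Since $1/2<\beta<2/p$, we have $[V]_\mu\le C$ at $[s,t]$ in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|V_{s,t}|\le Kw_{s,t}^{2/p}$;
\item $\cn{V_{s,t}}{s}\le K(w_{s,t}\mu_{s,t})^{1/2}$;
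\item $V=\delta N$ for a continuous martingale $N$ with $\E_s\delta\langle N\rangle_{s,t}\le\mu_{s,t}$;
\item $|V_{s,t}|\le K$ and $w_{s,t}\ge1/K$.
\end{enumerate}
By the Cauchy--Schwarz inequality, \textup{(b)} holds, with $C$ in place of $K$, for $V_{s,t}=\int_s^tF_r\,dr$ whenever $|F|\le K(1+|Z|)$ and $\E_s\int_s^t|Z_r|^2dr\le\mu_{s,t}$.
\end{remark}

\begin{definition}
A pair $(Y,Z)$ satisfying \eqref{e:BSDE} is \emph{$K$-tame} for $(w,\mu)$ if
\[
\|Y\|_\infty\le K,\qquad\E_s\delta\langle M\rangle_{s,t}\le\mu_{s,t}\le K\ \text{ for all }s\le t,\qquad[R]_\mu\le K.
\]
\end{definition}

\section{Rough Stochastic Analysis in Conditional Mean}\label{sec:analysis}

In this section $\mu$ is a gauge for a clock $w$, and $U$ is a continuous adapted process with values in a convex subset $O$ of a Euclidean space. We write
\begin{equation}\label{e:U}
\delta U_{s,t}=\phi(U_s)\,\delta x_{s,t}+R^U_{s,t},
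\end{equation}
where $\phi$ is bounded by $K$ and $K$-Lipschitz on $O$, and $x$ is a deterministic path with $|\delta x_{s,t}|\le Kw_{s,t}^{1/p}$. For a $C^1$ function $g$ on $O$ we put
\[
R^g_{s,t}=\delta g(U)_{s,t}-Dg(U_s)\phi(U_s)\,\delta x_{s,t}.
\]
The basic example is $U=Y$, $\phi=-H$, $x=X$. There $R^U=R$, and $R^H$ is the process in \eqref{e:dXi}.

\subsection{The Sewing Estimate}

The next proposition gives a bound on an interval from a bound on intervals half as long. Its hypothesis \eqref{e:cob} is modelled on \eqref{e:dXi}.

\begin{proposition}\label{prop:sew}
Fix $s<t$. Assume that $\mu_J\le K$ for all $J\subset[s,t]$, and that $[R^U]_\mu\le K$ at those $J\subset[s,t]$ with $w_J\le w_{s,t}/2$. Let $\Xi$ satisfy \eqref{e:null} on $[s,t]$ and
\begin{equation}\label{e:cob}
\delta\Xi_{u,m,v}=R^{g_1}_{u,m}\cdot x^1_{m,v}+\delta g_2(U)_{u,m}\cdot x^2_{m,v},
\end{equation}
where $\|g_i\|_{C_b^{\gamma-i}(O)}\le K$ and $x^i$ is deterministic with $|x^i_J|\le Kw_J^{i/p}$, for $i=1,2$. Then $\Xi_{s,t}=\Xi'+\Xi''$ with
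\begin{equation}\label{e:split}
\E_s|\Xi'|\le Cw_{s,t}^{1/p}\mu_{s,t}^\beta,\qquad\E_s\Xi''=0,\qquad\cn{\Xi''}{s}\le Cw_{s,t}^{1/p}\mu_{s,t}^{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{e:sew}
|\E_s\Xi_{s,t}|\le Cw_{s,t}^{1/p}\mu_{s,t}^\beta,\qquad\cn{\Xi_{s,t}}{s}\le Cw_{s,t}^{\kappa}\mu_{s,t}^{1/2}.
\end{equation}
In particular $[\Xi]_\mu\le Cw_{s,t}^\kappa$ at $[s,t]$.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $J=[u,v]$ be a dyadic subinterval of $[s,t]$ with $w$-midpoint $m$, and put $D_J=\delta\Xi_{u,m,v}$. In this step all increments are taken over $[u,m]$. Since $w_{u,m}\le\mu_{u,m}\le\mu_J\le K$, the hypothesis on $R^U$ gives $\cn{\delta U}{u}\le C\mu_J^{1/p}$. Taylor's formula gives
\begin{gather*}
|R^{g_1}-Dg_1(U_u)R^U|\le C|\delta U|^{\gamma-1},\qquad|\delta g_2(U)|\le C|\delta U|^{\gamma-2},\\
|R^{g_1}|\le C|R^U|+Cw_J^{1/p}|\delta U|^{\gamma-2}.
\end{gather*}
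For the last bound, write $R^{g_1}=\bar DR^U+(\bar D-Dg_1(U_u))\phi(U_u)\delta x$, where $\bar D=\int_0^1Dg_1(U_u+\lambda\,\delta U)\,d\lambda$. As $\gamma<3$, Jensen's inequality and \eqref{e:beta} yield
\[
\E_u|\delta U|^{\gamma-1}+w_J^{1/p}\cn{\,|\delta U|^{\gamma-2}}{u}\le C\mu_J^{(\gamma-1)/p}\le C\mu_J^\beta\le C\mu_J^{1/2}.
\]
Inserting these bounds into \eqref{e:cob}, we obtain
\begin{equation}\label{e:D}
|\E_uD_J|\le Cw_J^{1/p}\mu_J^\beta,\qquad\cn{D_J}{u}\le Cw_J^{1/p}\mu_J^{1/2}.
\end{equation}

{\bf Step 2.} From now on $w$ and $\mu$ without indices refer to $[s,t]$, and $u$ is the left endpoint of $J$. Put
\[
B_n=\sum_{J\in\pi_n}|\E_uD_J|,\qquad L_n=\sum_{J\in\pi_n}(D_J-\E_uD_J).
\]
The terms of $L_n$ are martingale differences, and $w_J=2^{-n}w$. So \eqref{e:sum} and \eqref{e:D} give $\cn{L_n}{s}\le C2^{-n/p}w^{1/p}\mu^{1/2}$. They also give, for every point $r<t$ of $\pi_n$,
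\[
\E_r\sum_{J\in\pi_n,\,J\subset[r,t]}|\E_uD_J|\le C2^{-n\theta}w^{1/p}\mu_{r,t}^\beta .
\]
Taking $r=s$, we get $\E_sB_n\le C2^{-n\theta}w^{1/p}\mu^\beta$. Next use $(\sum_ib_i)^2\le2\sum_ib_i\sum_{j\ge i}b_j$ for the terms $b_i$ of $B_n$, and condition each inner sum at the left endpoint of the $i$-th interval. Since $\mu_{r,t}\le K$, this gives
\[
\E_sB_n^2\le C2^{-n\theta}w^{1/p}\,\E_sB_n\le C2^{-2n\theta}w^{2/p}\mu^\beta.
\]
Now $\Xi_{s,t}=\sum_{n<N}\sum_{J\in\pi_n}D_J+\sum_{J\in\pi_N}\Xi_J$, and the last sum tends to $0$ by \eqref{e:null}. Hence \eqref{e:split} holds with the $L^2$-convergent series
\[
\Xi'=\sum_n\sum_{J\in\pi_n}\E_uD_J,\qquad\Xi''=\sum_nL_n.
\]
Finally $\cn{\Xi'}{s}\le Cw^{1/p}\mu^{\beta/2}\le Cw^\kappa\mu^{1/2}$, because $w^{1/p}\le\mu^{1/p}\le C\mu^{1-\beta}$. This proves \eqref{e:sew}.
\end{proof}

\subsection{Estimates for Variation Norms}

The decomposition \eqref{e:split} is strong enough to control pathwise variation.

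\begin{proposition}\label{prop:var}
Assume $\mu\le K$ and $R^U=\delta N+P$, where $N$ is a continuous martingale with $\|N\|_{\BMO}\le K$. Suppose that for each $J=[u,v]$ there are random variables $P'_J,P''_J\ge0$ with
\[
|P_J|\le Kw_J^{2/p}+P'_J+P''_J,\qquad\E_uP'_J\le Kw_J^{1/p}\mu_J^\beta,\qquad\cn{P''_J}{u}\le Kw_J^{1/p}\mu_J^{1/2}.
\]
Then $\vn{\delta U}_{p,k}+\vn{P}_{p/2,k}\le C_k$ for every $k\ge1$.
\end{proposition}

\begin{proof}
Fix $[s,t]$, with dyadic partitions $\pi_n$. Put $e_J=P'_J+P''_J$ and
\[
S=\sum_n\Big(\sum_{J\in\pi_n}e_J^{p/2}\Big)^{2/p}.
\]
Bound the $\ell^{p/2}$ norm of $(P'_J)$ by its $\ell^1$ norm, and that of $(P''_J)$ by $2^{n(2/p-1/2)}$ times its $\ell^2$ norm. By \eqref{e:sum},
\[
\E_sS\le C\sum_n\big(2^{-n\theta}+2^{-n(1/2-1/p)}\big)\le C.
\]

Let $u<v$ be dyadic points. The maximal dyadic intervals $J_i=[u_i,u_{i+1}]$ contained in $[u,v]$ partition it, and at most two of them belong to any one $\pi_n$. Thus $\sum_iw_{J_i}^{a}\le Cw_{u,v}^a$ for $a=1/p$ and $a=2/p$. Summing \eqref{e:U} over the $J_i$ gives
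\[
P_{u,v}=\sum_iP_{J_i}+\sum_i\big(\phi(U_{u_i})-\phi(U_u)\big)\delta x_{J_i}.
\]
Using first the boundedness of $\phi$ and then its Lipschitz bound, we get
\begin{align*}
|\delta U_{u,v}|&\le Cw_{u,v}^{1/p}+|\delta N_{u,v}|+\sum_ie_{J_i},\\
|P_{u,v}|&\le Cw_{u,v}^{2/p}+Cw_{u,v}^{1/p}\|\delta U\|_{p;[u,v]}+\sum_ie_{J_i}.
\end{align*}
When $[u,v]$ runs through a partition with dyadic points, each dyadic interval is used at most once. By Minkowski's inequality over the levels $n$, the numbers $\sum_ie_{J_i}$ therefore have $\ell^{p/2}$ norm at most $2S$. By continuity such partitions suffice, so
\[
\|\delta U\|_{p;[s,t]}\le C+\|\delta N\|_{p;[s,t]}+2S,\qquad\|P\|_{p/2;[s,t]}\le C+C\|\delta U\|_{p;[s,t]}+2S,
\]
where the second bound uses the Cauchy--Schwarz inequality. With (C2), this proves the claim for $k=1$. Since $\delta(\delta U)=0$ and $\delta P_{u,m,v}=\delta\phi(U)_{u,m}\,\delta x_{m,v}$ is bounded by $C$, Lemma~\ref{lem:JN} gives it for all $k$.
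\end{proof}

\section{Rough BSDE}\label{sec:BSDE}

\subsection{The \emph{a priori} Estimate}

Call $\BX$ a \emph{Lipschitz driver} if $X$ is Lipschitz and
\[
\XX_{s,t}=\int_s^tX_{s,r}\otimes dX_r+\delta\Gamma_{s,t}
\]
for a Lipschitz matrix-valued path $\Gamma$. For any continuous $Y$, the sums $\sum A_J$ then converge to $\int\psi(r,Y_r)\,dr$, where
\[
\psi(r,y)=H(y)\dot X_r-G(y)\dot\Gamma_r
\]
is bounded and Lipschitz in $y$. So \eqref{e:BSDE} is a classical BSDE with generator $f+\psi$. We need bounds for it that do not involve the Lipschitz constants of $X$ and $\Gamma$.

\begin{lemma}\label{lem:local}
Let $\BX$ be a Lipschitz driver, and assume \eqref{e:K1}. Let $Y$ be a square-integrable adapted process with $dY=-(F_r+\psi(r,Y_r))\,dr+dM$, where $M$ is a continuous square-integrable martingale. Put $\mu_{s,t}=w_{s,t}+\E_s\delta\langle M\rangle_{s,t}$, and suppose that for all $s\le t$
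\[
\cn{Y_t-\E_sY_t}{s}\le K,\qquad\Big\|\int_s^tF_r\,dr\Big\|_{2|s}\le K(w_{s,t}\mu_{s,t})^{1/2}.
\]
Then there is $h\ge1/C$ such that $\mu\le C$ and $[R]_\mu\le C$ at all intervals of $w$-length at most $h$. The constants do not depend on $w_{0,T}$.
\end{lemma}

\begin{proof}
For $\ell\le1$, consider the statement
\[
\mathrm S(\ell):\qquad[\Xi]_\mu\le1\ \text{ and }\ \cn{\delta M_{s,t}}{s}\le K+1\quad\text{at every $[s,t]$ with }w_{s,t}\le\ell.
\]
Since $Y_s$ and $A_{s,t}$ are $\F_s$-measurable, \eqref{e:Xi} shows that $\delta M_{s,t}=Q-\E_sQ$ with $Q=Y_t+\Xi_{s,t}+\int_s^tF_r\,dr$. Hence, for $w_{s,t}\le\ell$,
\[
\cn{\delta M_{s,t}}{s}\le K+\cn{\Xi_{s,t}}{s}+K\ell^{1/2}\big(\ell^{1/2}+\cn{\delta M_{s,t}}{s}\big).
\]
If $\ell$ is small in terms of $K$, the second half of $\mathrm S(\ell)$ therefore follows from $\cn{\Xi_{s,t}}{s}\le1/2$.

As $\BX$ is a Lipschitz driver, $|\Xi_{s,t}|\le c\,w_{s,t}$ for some deterministic $c$, which depends on the Lipschitz constants. Since $\beta<1$, the statement $\mathrm S(\ell)$ holds for all sufficiently small $\ell$.

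Now assume $\mathrm S(\ell/2)$. Then $\mu\le1+2(K+1)^2$ at intervals of length at most $\ell$. By \eqref{e:R} and Remark~\ref{rem:triv}, $[R]_\mu\le C$ at intervals of length at most $\ell/2$. By \eqref{e:dXi} and Proposition~\ref{prop:sew}, we get $[\Xi]_\mu\le C\ell^\kappa$ and $\cn{\Xi_{s,t}}{s}\le C\ell^\kappa$ at intervals of length at most $\ell$. Thus $\mathrm S(\ell/2)$ implies $\mathrm S(\ell)$ for all $\ell\le h$, where $h\ge1/C$ does not depend on $c$. Starting from $\ell=2^{-j}h$ with $j$ large, we reach $\mathrm S(h)$. The claim follows from \eqref{e:R} and Remark~\ref{rem:triv}.
\end{proof}

\begin{proposition}\label{prop:apriori}
Let $\BX$ be a Lipschitz driver and let the data be $K$-bounded. Then the classical solution of \eqref{e:BSDE} is $C$-tame for the gauge $\mu_{s,t}=w_{s,t}+\E_s\delta\langle M\rangle_{s,t}$.
\end{proposition}

\begin{proof}
Let $y=y^\pm$ solve the ordinary differential equation
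\[
y_t=\pm K+\int_t^T\big(\pm K(1+|y_r|)+\psi(r,y_r)\big)\,dr.
\]
Then $(y^\pm,0)$ solves the BSDE with terminal value $\pm K$ and generator $\pm K(1+|y|+|z|)+\psi$. By (C1), $y^-\le Y\le y^+$.

Apply Lemma~\ref{lem:local} to $y$, with $M=0$ and the clock $\tilde w_{s,t}=w_{s,t}+\int_s^tK(1+|y_r|)\,dr$. It gives $|\delta y_{s,t}|\le C$ whenever $\tilde w_{s,t}\le h$. Cutting $[t,T]$ into such intervals, we find
\[
|y_t|\le K+C(1+\tilde w_{t,T}/h)\le C+C\int_t^T|y_r|\,dr.
\]
Gronwall's lemma gives $|y^\pm|\le C$, so $\|Y\|_\infty\le C$.

Consequently $|F|\le C(1+|Z|)$, and Lemma~\ref{lem:local} applies to $Y$ with the clock $w$. Summing over at most $C$ short intervals gives $\mu\le C$ everywhere. At long intervals, $[R]_\mu\le C$ by Remark~\ref{rem:triv}(d).
\end{proof}

\subsection{The Difference Estimate}

We now allow general rough paths. A bar marks the objects belonging to a second set of data.

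\begin{proposition}\label{prop:diff}
Let $(\xi,f,H,\BX)$ and $(\bar\xi,\bar f,\bar H,\bar\BX)$ be $K$-bounded for $w$, and let $(Y,Z)$ and $(\bar Y,\bar Z)$ be corresponding $K$-tame pairs for $(w,\mu)$. Suppose that, for some $\eta\in(0,1]$,
\begin{gather*}
\max\big\{\|\xi-\bar\xi\|_\infty,\ \|f-\bar f\|_\infty,\ \|H-\bar H\|_{C^{\gamma-1}_b}\big\}\le\eta,\\
|X_J-\bar X_J|\le\eta\,w_J^{1/p},\qquad|\XX_J-\bar\XX_J|\le\eta\,w_J^{2/p}\qquad\text{for all }J.
\end{gather*}
Then $\|Y-\bar Y\|_\infty+\|M-\bar M\|_{\BMO}\le C\eta$.
\end{proposition}

\begin{proof}
Put $\Delta=Y-\bar Y$ and $N=M-\bar M$. For $\eps>0$ define the gauge
\[
\mu^\eps_{s,t}=\mu_{s,t}+\eps^{-2}\,\E_s\delta\langle N\rangle_{s,t}.
\]
For $V=X,\XX,A,\Xi,R,F$, write $V^\eps=(V-\bar V)/\eps$. Call $\eps$ \emph{admissible on $[a,b]$} if, for all $a\le s<t\le b$,
\[
|\Delta_s|^2+\E_s\delta\langle N\rangle_{s,b}\le\eps^2\qquad\text{and}\qquad[\Xi^\eps]_{\mu^\eps}\le1\ \text{ at }[s,t].
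\]
By tameness and Proposition~\ref{prop:sew}, applied to each pair, there is $\eps_0\le C$ such that every $\eps\ge\eps_0$ is admissible on every interval.

{\bf Step 1.} We put the rescaled difference in the form \eqref{e:U}. Suppose $\eta\le\eps\le C$ and $|\Delta|\le2\eps$ on $[a,b]$. Then $U=(\bar Y,\Delta/\eps)$ takes values in $O=\R\times[-2,2]$. For $(y,v)\in O$ set
\[
H_\eps(y,v)=\frac{H(y+\eps v)-\bar H(y)}{\eps}=v\int_0^1DH(y+\lambda\eps v)\,d\lambda+\frac{H(y)-\bar H(y)}{\eps},
\]
and define $G_\eps$ from $G$ and $\bar G$ in the same way. The integral formula shows that
\[
\|H_\eps\|_{C_b^{\gamma-1}(O)}+\|G_\eps\|_{C_b^{\gamma-2}(O)}\le C.
\]
Now \eqref{e:U} holds with $x=(X,\bar X,X^\eps)$, $R^U=(\bar R,R^\eps)$ and
\[
\phi(U_s)\,\delta x_{s,t}=-\big(\bar H(\bar Y_s)\bar X_{s,t},\ H_\eps(U_s)X_{s,t}+\bar H(\bar Y_s)X^\eps_{s,t}\big).
\]
By the chain rule, $R^{H_\eps}=(R^H-R^{\bar H})/\eps$. Subtracting the two versions of \eqref{e:R} and of \eqref{e:dXi} therefore gives
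\begin{align}
R^\eps_{s,t}&=G_\eps(U_s)\XX_{s,t}+\bar G(\bar Y_s)\XX^\eps_{s,t}-\Xi^\eps_{s,t}-\int_s^tF^\eps_r\,dr+\eps^{-1}\delta N_{s,t},\label{e:Reps}\\
\delta\Xi^\eps_{s,u,t}&=R^{H_\eps}_{s,u}X_{u,t}+R^{\bar H}_{s,u}X^\eps_{u,t}-\delta G_\eps(U)_{s,u}\XX_{u,t}-\delta\bar G(\bar Y)_{s,u}\XX^\eps_{u,t}.\label{e:dXieps}
\end{align}
The second identity has the form \eqref{e:cob}, with $g_1=(H_\eps,\bar H)$ and $g_2=-(G_\eps,\bar G)$. We also have $|A^\eps_{s,t}|\le Cw_{s,t}^{1/p}$ and $|F^\eps|\le C(1+|Z-\bar Z|/\eps)$.

{\bf Step 2.} We claim that there is $h\ge1/C$ with the following property:
\begin{equation}\label{e:claim}
\text{if }w_{a,b}\le h,\text{ then every }\eps\ge2\max\{\eta,\|\Delta_b\|_\infty\}\text{ is admissible on }[a,b].
\end{equation}
By repeated halving, it suffices to treat such an $\eps\le\eps_0$ under the assumption that $2\eps$ is admissible. Then Step~1 applies. At subintervals of $[a,b]$ we have $\mu^\eps\le K+4$, and $[\Xi^\eps]_{\mu^\eps}\le2$ because $\mu^{2\eps}\le\mu^\eps$. By \eqref{e:Reps} and Remark~\ref{rem:triv}, $[R^U]_{\mu^\eps}\le C$ there. Proposition~\ref{prop:sew} then gives
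\[
[\Xi^\eps]_{\mu^\eps}\le Ch^\kappa\qquad\text{at subintervals of }[a,b].
\]
Furthermore, by \eqref{e:Xi},
\[
\Delta_s+\delta N_{s,b}=\Delta_b+\eps\Big(A^\eps_{s,b}+\Xi^\eps_{s,b}+\int_s^bF^\eps_r\,dr\Big).
\]
The two terms on the left are conditionally orthogonal, so for $h\le1$
\[
|\Delta_s|^2+\E_s\delta\langle N\rangle_{s,b}\le\big(\eps/2+C\eps h^\kappa\big)^2.
\]
Choosing $h$ with $Ch^\kappa\le1/2$ proves \eqref{e:claim}.

{\bf Step 3.} Cut $[0,T]$ into at most $C$ intervals of $w$-length at most $h$. By \eqref{e:claim} and induction, $2^j\eta$ is admissible on the $j$-th interval from the right. Adding the resulting bounds completes the proof.
\end{proof}

\subsection{Well-posedness of Rough BSDEs}

In the next two theorems, $C_k$ depends only on $k,p,q,q',\gamma,d$ and on an upper bound for $T$, $\|\xi\|_\infty$, $C_f$, $\|H\|_{C^\gamma_b}$ and $|\BX|_p$ (for both sets of data in Theorem~\ref{thm:stab}).

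\begin{theorem}\label{thm:main}
Assume $(\mathbf A_{\mathbf{par}})$ and $(\mathbf A_{\mathbf{data}})$. Then \eqref{e:BSDE} has exactly one solution $(Y,Z)$ with $\N_{q,q';1}(Y,-H(Y))<\infty$. For this solution, $(Y,-H(Y))$ is a rough semimartingale of $(p,p)$-variation, $M^Y=\int_0^\cdot Z\,dW$, and
\[
\|Y\|_\infty+\N_{p,p;k}(Y,-H(Y))\le C_k\qquad\text{for every }k\ge1.
\]
\end{theorem}

\begin{proof}
Let $w=w^{\BX}$, and choose $K$ so that the data are $K$-bounded.

{\bf Step 1.} We construct a tame pair. Take the Lipschitz drivers $\BX^n$ and the clocks $w^n$ of Lemma~\ref{lem:approx}. By Proposition~\ref{prop:apriori}, the classical solutions $(Y^n,Z^n)$ are $C$-tame for $\mu^n_{s,t}=w^n_{s,t}+\E_s\delta\langle M^n\rangle_{s,t}$.

Choose $p_1>p$ so close to $p$ that \eqref{e:beta} holds with $p_1$ in place of $p$. Propositions~\ref{prop:sew} and~\ref{prop:diff} are then valid for $p_1$, and the notion of tameness is unchanged. Let $\zeta$ be the uniform distance between $\BX^n$ and $\BX^m$, and put $\hat w=w^n+w^m$. Then
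\[
|X^n_J-X^m_J|\le\min\{\zeta,C\hat w_J^{1/p}\}\le C\zeta^{1-p/p_1}\hat w_J^{1/p_1},
\]
and likewise $|\XX^n_J-\XX^m_J|\le C\zeta^{1-p/p_1}\hat w_J^{2/p_1}$. Proposition~\ref{prop:diff}, with the exponent $p_1$ and the gauge $\mu^n+\mu^m$, shows that $Y^n$ is Cauchy for $\|\cdot\|_\infty$ and $M^n$ is Cauchy in BMO. So $Y^n$ converges uniformly to a continuous adapted process $Y$ with $Y_T=\xi$, and $Z^n$ converges in $L^2(dt\otimes d\PP)$ to some $Z$.

Put $\mu_{s,t}=w_{s,t}+\E_s\delta\langle M\rangle_{s,t}$. For each interval $J$ we have $\mu^n_J\to\mu_J$ in $L^1$, and $R^n_J\to R_J$, $\Xi^n_J\to\Xi_J$ in $L^2$. Hence the bounds defining tameness pass to the limit. So do the bounds \eqref{e:sew}, which hold for $\Xi^n$ with the original exponent $p$.

It remains to check \eqref{e:null}. Separate the terms $\E_u\Xi_J$ from the martingale differences $\Xi_J-\E_u\Xi_J$, and use $w_J^{1/p}\mu_J^\beta\le w_J^\theta\mu_J$. By \eqref{e:sew} and \eqref{e:sum}, for any partition $\pi$,
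\[
\E\Big|\sum_{J\in\pi}\Xi_J\Big|\le\sum_{J\in\pi}\E|\E_u\Xi_J|+\Big(\sum_{J\in\pi}\E|\Xi_J|^2\Big)^{1/2}\le C\max_{J\in\pi}\big(w_J^\theta+w_J^\kappa\big).
\]
This tends to $0$ with the mesh. Thus $(Y,Z)$ satisfies \eqref{e:BSDE} and is $C$-tame.

{\bf Step 2.} We prove the regularity. By \eqref{e:R}, $R=\delta M+P$ with
\[
P_{s,t}=G(Y_s)\XX_{s,t}-\Xi_{s,t}-\int_s^tF_r\,dr.
\]
Decompose $\Xi_J$ as in \eqref{e:split}. Proposition~\ref{prop:var} applies to $U=Y$, with $P'_J=|\Xi'|$ and $P''_J=|\Xi''|+|\int_JF_r\,dr|$. It gives $\vn{\delta Y}_{p,k}+\vn{P}_{p/2,k}\le C_k$. As $H$ is bounded and Lipschitz, $(Y,-H(Y))$ is a rough semimartingale of $(p,p)$-variation with $M^Y=M$ and $P^Y=P$, and the stated bound holds. In particular $\N_{q,q';1}(Y,-H(Y))<\infty$.

{\bf Step 3.} We prove uniqueness. Let $(Y,Z)$ now be any solution with $\N_{q,q';1}(Y,-H(Y))<\infty$. We show that it is tame, with constants that may depend on the solution. First,
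\[
Y_s=\E_s\big[\xi+H(Y_s)X_{s,T}-P^Y_{s,T}\big]
\]
is bounded. Next, $\delta P^Y_{s,u,t}=-\delta H(Y)_{s,u}X_{u,t}$ is bounded, so Lemma~\ref{lem:JN} gives $\vn{P^Y}_{\rho,2}<\infty$. As $\rho<2$, both $\|P^Y\|^\rho_\rho$ and $\|P^Y\|^2_\rho$ are superadditive, and
\[
\mu_{s,t}=w_{s,t}+\E_s\big[\delta\langle M^Y\rangle_{s,t}+\|P^Y\|^\rho_{\rho;[s,t]}+\|P^Y\|^2_{\rho;[s,t]}\big]
\]
is a bounded gauge. From $R=P^Y+\delta M^Y$ we get $|\E_sR_{s,t}|\le\mu_{s,t}^{1/\rho}$ and $\cn{R_{s,t}}{s}\le2\mu_{s,t}^{1/2}$. Since $\beta<1/\rho$, this means $[R]_\mu\le C$.

We still have to identify $M^Y$ with $M=\int Z\,dW$. By \eqref{e:R},
\[
\delta(M-M^Y)_{s,t}=P^Y_{s,t}-G(Y_s)\XX_{s,t}+\Xi_{s,t}+\int_s^tF_r\,dr.
\]
Along partitions with vanishing mesh, the sum of squares of each term on the right tends to $0$ in probability. For $\Xi$ this follows from \eqref{e:sew} and \eqref{e:sum}. The other three terms are continuous and have finite $r$-variation for some $r<2$. Hence $\langle M-M^Y\rangle=0$, so $M^Y=M$ and $(Y,Z)$ is tame.

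Two such solutions are tame for the sum of their gauges. Proposition~\ref{prop:diff}, with $\eta\downarrow0$, shows that they coincide.
\end{proof}

The same argument gives stability in the full seminorm.

\begin{theorem}\label{thm:stab}
Let $(Y,Z)$ and $(\bar Y,\bar Z)$ be the solutions given by Theorem~\ref{thm:main} for two sets of data, and put
\[
\eta=\|\xi-\bar\xi\|_\infty+\|f-\bar f\|_\infty+\|H-\bar H\|_{C^{\gamma-1}_b}+|\BX-\bar\BX|_p.
\]
Then, for every $k\ge1$,
\[
\|Y-\bar Y\|_\infty+\N_{p,p;k}\big(Y,-H(Y);\bar Y,-\bar H(\bar Y)\big)\le C_k\,\eta.
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may assume $0<\eta\le1$. Use the clock
\[
w_t=w^{\BX}_t+w^{\bar\BX}_t+\eta^{-p}\|\delta(X-\bar X)\|^p_{p;[0,t]}+\eta^{-p/2}\|\XX-\bar\XX\|^{p/2}_{p/2;[0,t]},
\]
and let $\mu$ be the sum of $w$ and the two gauges from Step~1 above. Proposition~\ref{prop:diff} applies, and we keep the notation of its proof. It provides $\eps\le C\eta$ with
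\[
\eps\ge2\max\{\eta,\|\Delta\|_\infty,\|N\|_{\BMO}\}.
\]
Thus $\mu^\eps\le C$, and $U=(\bar Y,\Delta/\eps)$ stays in $O$ on all of $[0,T]$. By \eqref{e:claim} and \eqref{e:Reps}, $[R^U]_{\mu^\eps}\le C$ at intervals of length at most $h$. At longer intervals the same holds by Remark~\ref{rem:triv}(d).

Proposition~\ref{prop:sew} now gives the decomposition \eqref{e:split} for $\bar\Xi$ and $\Xi^\eps$ at every interval. By \eqref{e:R} and \eqref{e:Reps}, Proposition~\ref{prop:var} applies to $U$, with the martingale $(\bar M,N/\eps)$ and the remainder $(P^{\bar Y},(P^Y-P^{\bar Y})/\eps)$. Hence
\[
\vn{\delta U}_{p,k}\le C_k,\qquad\vn{P^Y-P^{\bar Y}}_{p/2,k}\le C_k\,\eps.
\]
Finally $H(Y)-\bar H(\bar Y)=\eps H_\eps(U)$, and $H_\eps$ is bounded and Lipschitz on $O$. This bounds the two remaining terms of the seminorm.
\end{proof}

\begin{remark}
The fact that $Y$ is scalar is essential only for the inequality $y^-\le Y\le y^+$ in Proposition~\ref{prop:apriori}. That $f$ may be random was anticipated in \cite[Remark~4.10]{FSZZ}.
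\end{remark}

\appendix

\section{Auxiliary Results}\label{app:aux}

The first lemma is the classical stopping time argument of John and Nirenberg. For increments of a one-parameter process its conclusion is that of \cite[Lemma~3.2]{FSZZ}. We need it for remainders as well.

\begin{lemma}\label{lem:JN}
Let $r\ge1$ and $c>0$. Let $V$ be a continuous adapted two-parameter process with $V_{s,s}=0$, $|\delta V_{s,u,t}|\le c$ and $\vn{V}_{r,1}\le c$. Then $\vn{V}_{r,k}\le C_k\,c$ for every $k\ge1$, where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
Fix $[s,t]$ and a finite set $D\subset[s,t]$ containing $s$ and $t$. For $u\le v$ in $D$, let $S_{u,v}$ be the $r$-variation of $V$ over partitions of $[u,v]$ with points in $D$. At most one interval of a partition contains a given point $m$ in its interior, so
\begin{equation}\label{e:subadd}
S_{u,v}\le S_{u,m}+S_{m,v}+c\qquad\text{for }u\le m\le v\text{ in }D.
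\end{equation}
Put $\tau_0=s$. Let $\tau_{j+1}$ be the first $v>\tau_j$ in $D$ with $S_{\tau_j,v}>2c$, or $\infty$ if there is none. Markov's inequality on each event $\{\tau_j=u\}$ gives $\PP(\tau_j<\infty\,|\,\F_s)\le2^{-j}$.

Let $\Omega_D$ be the event that $|V_{u,v}|\le c$ for all neighbours $u<v$ in $D$. On $\Omega_D\cap\{\tau_j=\infty\}$, the finite times $\tau_i$ cut $[s,t]$ into at most $j$ pieces. By \eqref{e:subadd}, $S\le4c$ on each piece, and so $S_{s,t}\le5cj$.

Now let $D$ increase to a dense set. By continuity, $S_{s,t}\uparrow\|V\|_{r;[s,t]}$ and $\mathbf 1_{\Omega_D}\to1$. Fatou's lemma yields $\PP(\|V\|_{r;[s,t]}>5cj\,|\,\F_s)\le2^{-j}$ for all $j\ge1$, which implies the claim.
\end{proof}

The second lemma is the usual piecewise linear interpolation of a rough path.

\begin{lemma}\label{lem:approx}
Let $\BX$ satisfy the bounds in \eqref{e:K1} for a clock $w$ with $w_{0,T}\le K$. Then there are Lipschitz drivers $\BX^n$ and clocks $w^n$ with $w^n_{0,T}=w_{0,T}$,
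\[
|X^n_J|\le C(w^n_J)^{1/p},\qquad|\XX^n_J|\le C(w^n_J)^{2/p},
\]
such that $(X^n,\XX^n,w^n)\to(X,\XX,w)$ uniformly.
\end{lemma}

\begin{proof}
Let $X^n$ and $w^n$ be the linear interpolations of $X$ and $w$ along the grid $\{iT/n\}_i$. Let $\Gamma^n$ be linear on each grid interval $I$, with $\delta\Gamma^n_I=\XX_I-\frac12X_I^{\otimes2}$. This defines a Lipschitz driver $\BX^n$. If $J\subset I$ and $\lambda=|J|/|I|$, then
\[
w^n_J=\lambda w_I,\qquad X^n_J=\lambda X_I,\qquad\XX^n_J=\tfrac12\lambda^2X_I^{\otimes2}+\lambda\big(\XX_I-\tfrac12X_I^{\otimes2}\big).
\]
Since $\lambda\le\lambda^{2/p}\le\lambda^{1/p}$, the bounds hold for such $J$. By Chen's relation, $\BX^n$ and $\BX$ have the same increments between grid points. Any interval consists of at most three pieces of these two kinds. A further use of Chen's relation gives the bounds in general, and shows that the uniform distance between $\BX^n$ and $\BX$ is at most $C\max_Iw_I^{1/p}$. Finally, $w^n\to w$ by uniform continuity.
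\end{proof}

\begin{thebibliography}{99}

\bibitem{ABLM} S.~Athreya, O.~Butkovsky, K.~L\^e and L.~Mytnik. Well-posedness of stochastic heat equation with distributional drift and skew stochastic heat equation. \emph{Comm. Pure Appl. Math.} 77, 2024. arXiv:2011.13498.

\bibitem{DFP} J.~R. Dause, P.~K. Friz and J.~Pieper. Bridging rough stochastic differential equations and rough semimartingales. arXiv:2610.41664, 2026.

\bibitem{Davie} A.~M. Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2008.

\bibitem{DF} J.~Diehl and P.~Friz. Backward stochastic differential equations with rough drivers. \emph{Ann. Probab.} 40(4):1715--1758, 2012.

\bibitem{DZ} J.~Diehl and J.~Zhang. Backward stochastic differential equations with Young drift. \emph{Probab. Uncertain. Quant. Risk} 2, 2017. arXiv:1610.03719.

\bibitem{EPQ} N.~El~Karoui, S.~Peng and M.~C. Quenez. Backward stochastic differential equations in finance. \emph{Math. Finance} 7(1):1--71, 1997.

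\bibitem{FHL} P.~K. Friz, A.~Hocquet and K.~L\^e. Rough stochastic differential equations. arXiv:2106.10340, 2021.

\bibitem{FSZZ} P.~K. Friz, J.~Song, H.~Zhang and K.~Zhang. Rough backward stochastic differential equations. arXiv:2609.06606, 2026.

\bibitem{FV} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{FZK} P.~K. Friz and P.~Zorin-Kranich. Rough semimartingales and $p$-variation estimates for martingale transforms. \emph{Ann. Probab.} 51(2):397--441, 2023.

\bibitem{Le20} K.~L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25, 2020. arXiv:1810.10500.

\bibitem{Le22} K.~L\^e. Quantitative John--Nirenberg inequality for stochastic processes of bounded mean oscillation. Preprint, 2022.

\bibitem{LT} J.~Liang and S.~Tang. Multidimensional backward stochastic differential equations with rough drifts. arXiv:2301.12434, 2023.

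\bibitem{LQ} T.~Lyons and Z.~Qian. \emph{System Control and Rough Paths}. Oxford University Press, 2002.

\bibitem{PP} E.~Pardoux and S.~Peng. Adapted solution of a backward stochastic differential equation. \emph{Systems Control Lett.} 14(1):55--61, 1990.

\end{thebibliography}

\end{document}
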